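# Uniform block-diagonal preconditioners for divergence-conforming HDG methods on unstructured anisotropic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a block-diagonal preconditioner for an $H(\mathrm{div})$-conforming HDG discretization of the generalized Stokes and linear elasticity equations. We prove that it is uniform in the model parameters, the mesh size and the aspect ratios of the elements, on any Lipschitz polytope and for any fixed polynomial degree. In two dimensions the mesh need only satisfy the maximum angle condition and have graded element diameters. In three dimensions it may contain unstructured layers of arbitrarily flat tetrahedra. The main step is to prove that the Cahouet–Chabard approximation of the Schur complement is uniform on such meshes. Together with an auxiliary space preconditioner, this gives a solver of nearly linear cost. We also show that the Cahouet–Chabard approximation is not uniform under the maximum angle condition alone, in either dimension.

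## 1. Introduction

Hybridizable discontinuous Galerkin (HDG) schemes [9] couple neighboring elements only through facet unknowns. Their divergence-conforming variants [12, 19] conserve mass exactly and are pressure-robust, which suits incompressible flow and nearly incompressible solids. An implicit time step with such a scheme is a saddle point problem. It depends on the viscosity or shear modulus $\mu$, the inverse time step $\tau$ and a compressibility parameter $\lambda$.

Solvers for HDG systems have been built from multigrid [8], block factorizations [25] and auxiliary spaces [11, 27]. For the generalized Stokes equations, the standard treatment of the pressure block goes back to Cahouet and Chabard [7]. They approximate the inverse Schur complement by $\mu+\tau N^{-1}$, where $N$ is a discrete Neumann Laplacian. Uniform bounds were proved under regularity assumptions in [6, 21, 24]. Mardal, Schöberl and Winther [20] removed the convexity assumption by means of the Bogovskiĭ operator. Fu and Kuang [13] obtained a uniform block-diagonal preconditioner for divergence-conforming HDG schemes, including finite $\lambda$, on quasi-uniform meshes of convex domains. Henríquez, Lee and Rhebergen [16] recently treated another HDG scheme, also on quasi-uniform meshes. Robustness with respect to the shape of the domain is studied in [26].

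These finite element analyses assume shape-regular meshes. However, the solutions have boundary layers of width $\varepsilon=\sqrt{\mu/\tau}$, and such layers are resolved with very thin elements. For the steady problem, inf-sup stability and pressure-robustness on anisotropic meshes are available [2, 3]. For $\tau>0$, the usual proof needs a Fortin operator bounded in both $L^2$ and $H^1$, and the usual constructions rely on shape regularity. We know of no uniform bound for the Cahouet–Chabard preconditioner on unstructured anisotropic meshes.

In this paper we prove such a bound, and we show that it needs more than an angle condition. We use the parameter-free scheme of Fu, Jin and Qiu [12], which is well posed on every simplicial mesh, instead of the interior penalty scheme of [13]. The results are as follows.

- The Cahouet–Chabard approximation is uniform on all meshes satisfying conditions (M1) and (M2) below (Theorem 3.2). These conditions allow arbitrary aspect ratios, arbitrary jumps in layer thickness, bent layers and unbounded vertex valence. No elliptic regularity is used.
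- Line solves and scalar piecewise linear problems yield a uniform preconditioner for the whole system, at nearly linear cost (Theorems 3.1 and 3.3).
- There are meshes of the square and the cube without obtuse angles on which the Cahouet–Chabard condition number is unbounded (Theorem 4.1). Neither the grading in (M2) nor the flatness in (M1) can be omitted.

The key idea is to avoid a bounded Fortin operator. We smooth a discrete flux locally at the scale $\varepsilon$ and then apply the canonical interpolant, which is unbounded in $L^2$. On divergence-free fields its norm is controlled by a measure concentrated near the rims of the elements. A packing estimate shows that smoothed piecewise polynomials cannot concentrate there.

Section 2 introduces the meshes and the scheme. Section 3 constructs and analyzes the preconditioner. Section 4 contains the counterexample, and Section 5 concludes.

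## 2. $H(\mathrm{div})$-conforming HDG for the Model Problem

### 2.1. Notations and finite element spaces

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected polytope with Lipschitz boundary. Let $\mathcal T_h$ be a conforming simplicial mesh of $\Omega$, and let $h$ be the function equal to $h_K=\operatorname{diam}K$ on each element $K$. Throughout Sections 2 and 3 we assume the following, with constants $\theta\in(0,1]$ and $\Gamma\ge1$.

**(M1)** The vertices $a_0,\dots,a_d$ of each $K$ can be numbered so that the edges $t_j=a_j-a_0$ satisfy
$$\Big|\det\Big[\tfrac{t_1}{|t_1|},\dots,\tfrac{t_d}{|t_d|}\Big]\Big|\ge\theta,\qquad |t_j|\ge\theta h_K\quad(1\le j\le d-1).$$

**(M2)** $h_K\le\Gamma\,(h_{K'}+\operatorname{dist}(K,K'))$ for all $K,K'\in\mathcal T_h$.

**Remark 2.1.** Nothing is assumed about the thickness $|t_d|$. For $d=2$, (M1) is equivalent to the maximum angle condition. For $d=3$, it admits shape-regular tetrahedra and the tetrahedra obtained by splitting boundary-layer prisms with shape-regular bases and uniformly transversal lateral edges. Condition (M2) says that $h$ is comparable to a Lipschitz function. Every shape-regular mesh, however strongly graded, satisfies both conditions.

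We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $\theta$, $\Gamma$, $\Omega$ and the polynomial degree $k\ge1$. We write $X\simeq Y$ for two-sided bounds, also between quadratic forms. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, with $\langle\cdot,\cdot\rangle$ on facets. The elementwise $L^2$ projection onto $\mathcal P_l$ is $\Pi_l$, and $\Pi_{-1}=0$.

Let $\ell_0,\dots,\ell_d$ be the barycentric coordinates of $K$. The facet $F_j=\{\ell_j=0\}$ has unit normal $n_j$, and the height of $K$ over it is $H_j=d|K|/|F_j|=1/|\nabla\ell_j|$. By (M1), the matrix with columns $t_j/|t_j|$ has a bounded inverse. Hence, for $1\le j\le d$ and $\xi\in\mathbb R^d$,
$$H_j\simeq|t_j|,\qquad \max_{0\le i\le d}|\nabla\ell_i|\lesssim\frac1{|t_d|},\qquad |\xi|\simeq\sum_{i=1}^d|\xi\cdot n_i|\simeq\sum_{i=1}^d\frac{|\xi\cdot t_i|}{|t_i|}.\tag{2.1}$$
Also, every edge of $K$ other than $a_0a_d$ has length at least $c_1h_K$, where $c_1=c_1(\theta,d)>0$.

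Put $\delta=c_1/(8\Gamma)$. We call $K$ *thin* if $|t_d|\le\delta h_K$. In that case $F_0,F_d$ are its *broad facets* and $F_1,\dots,F_{d-1}$ are its *side facets*. The elements that are not thin are uniformly shape-regular. By (M2), a side facet of one element is never a broad facet of its neighbor.

Let $J$ be the continuous piecewise linear nodal interpolant. The last relation in (2.1) gives the classical bound
$$|\nabla J\varphi|\lesssim\operatorname{Lip}(\varphi|_K)\quad\text{on }K.\tag{2.2}$$

We use three standard properties of Lipschitz domains. There are $r_0>0$ and $C_\Omega\ge3$ such that, for $x\in\overline\Omega$ and $0<r\le r_0$:

- **(D1)** There is a domain $\omega$ with $\Omega\cap B(x,3r)\subset\omega\subset\Omega\cap B(x,C_\Omega r)$ that is star-shaped with respect to a ball of radius $r/C_\Omega$.
- **(D2)** $|\Omega\cap B(x,r)|\gtrsim r^d$. If $x\in\partial\Omega$, then also $|B(x,r)\setminus\Omega|\gtrsim r^d$.
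- **(D3)** Any $y\in\overline\Omega$ is joined to $x$ by a path in $\overline\Omega$ of length at most $C_\Omega|x-y|$.

Let $\omega$ be a ball or a domain as in (D1), and let $g$ be bounded with mean zero on $\omega$. Bogovskiĭ's formula [14, Section III.3] gives a continuous field $v\in H^1_0(\omega)^d$ with
$$\operatorname{div}v=g,\qquad\|\nabla v\|_\omega\lesssim\|g\|_\omega,\qquad|v(x)|\lesssim\int_\omega\frac{|g(y)|}{|x-y|^{d-1}}\,dy.\tag{2.3}$$
A field with the first two properties also exists for $\omega=\Omega$.

With $RT_k(K)=\mathcal P_k(K)^d+x\mathcal P_k(K)$, the finite element spaces are
$$\begin{aligned}V_h&=\{v\in H_0(\mathrm{div};\Omega):v|_K\in RT_k(K)\},\\ \widehat V_h&=\{\widehat v:\widehat v|_F\in\mathcal P_k(F)^d,\ \widehat v\cdot n=0,\ \widehat v|_{\partial\Omega}=0\},\\ Q_h&=\{q\in L^2(\Omega):q|_K\in\mathcal P_k(K),\ (q,1)=0\}.\end{aligned}$$
We set $\underline V_h=V_h\times\widehat V_h$. A pair $\underline v=(v,\widehat v)$ has the single-valued trace $\gamma\underline v=(v\cdot n)n+\widehat v$, which vanishes on $\partial\Omega$.

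The canonical interpolant $I_l$ onto $RT_l$ preserves cell moments up to degree $l-1$ and normal facet moments up to degree $l$. It satisfies $\operatorname{div}I_lv=\Pi_l\operatorname{div}v$, and divergence-free elements of $RT_l$ lie in $\mathcal P_l^d$ [4]. We write $I=I_k$. The next lemma follows the ideas of [1, 2].

**Lemma 2.1.** *For $0\le l\le k$, $w\in\mathcal P_l(K)^d$ and $v\in H^1(K)^d$,*
$$\|w\|_K^2\lesssim\|\Pi_{l-1}w\|_K^2+\sum_{j=1}^dH_j\|w\cdot n_j\|_{F_j}^2,\tag{2.4}$$
$$\|I_lv\|_K\lesssim\|v\|_K+h_K\|\nabla v\|_K.\tag{2.5}$$

*Proof.* A scalar polynomial of degree $l$ that vanishes on $F_j$ and is orthogonal to $\mathcal P_{l-1}$ is zero. Affine scaling therefore bounds $\|w\cdot n_j\|_K^2$ by the right side of (2.4). Now use (2.1).

The map $s\mapsto\operatorname{div}((x-a_0)s)$ is affine invariant and invertible on $\mathcal P_l(K)$. So there is $\sigma\in RT_l(K)$ with $\operatorname{div}\sigma=\Pi_l\operatorname{div}v$ and $\|\sigma\|_K\lesssim h_K\|\nabla v\|_K$. Apply (2.4) to $I_lv-\sigma\in\mathcal P_l(K)^d$. Then (2.5) follows from the scaled trace inequalities $H_j\|v\|_{F_j}^2\lesssim\|v\|_K^2+h_K^2\|\nabla v\|_K^2$ and $H_j\|\sigma\|_{F_j}^2\lesssim\|\sigma\|_K^2$, which hold on every simplex. ∎

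### 2.2. Model problem and the HDG scheme

For $\mu>0$, $\tau\ge0$ and $0<\lambda\le\infty$, consider
$$-\mu\Delta u+\tau u+\nabla p=f,\qquad\operatorname{div}u+\lambda^{-1}p=0\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0.$$
The case $\lambda=\infty$ is the generalized Stokes problem. Clamped linear elasticity with Lamé parameters $\mu,\lambda_0$ corresponds to $\lambda=\lambda_0+\mu$.

The weak gradient $G\underline v|_K\in\mathcal P_k(K)^{d\times d}$ is defined by
$$(G\underline v,\xi)_K=-(v,\operatorname{div}\xi)_K+\langle\gamma\underline v,\xi n\rangle_{\partial K}\qquad\forall\xi\in\mathcal P_k(K)^{d\times d}.\tag{2.6}$$
Put $a(\underline u,\underline v)=\mu(G\underline u,G\underline v)+\tau(u,v)$. The scheme of [12], with the compressibility term added, seeks $(\underline u,p)\in\underline V_h\times Q_h$ such that
$$a(\underline u,\underline v)-(p,\operatorname{div}v)=(f,v),\qquad-(\operatorname{div}u,q)-\lambda^{-1}(p,q)=0\tag{2.7}$$
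for all $(\underline v,q)\in\underline V_h\times Q_h$.

For $v\in H_0^1(\Omega)^d$, let $\underline Iv$ consist of $Iv$ and the facetwise $L^2$ projection of the tangential trace of $v$. Directly from (2.6),
$$\operatorname{tr}G\underline v=\operatorname{div}v\quad(\underline v\in\underline V_h),\qquad G\underline Iv=\Pi_k\nabla v\quad(v\in H_0^1(\Omega)^d).\tag{2.8}$$

On any simplex, $G\underline v=0$ forces $\Pi_{k-1}v$ and $\gamma\underline v$ to equal the same constant. Indeed, (2.6) then reads
$$(\nabla\Pi_{k-1}v,\xi)_K+\langle\gamma\underline v-\Pi_{k-1}v,\xi n\rangle_{\partial K}=0.$$
The Brezzi–Douglas–Marini degrees of freedom allow us to choose $\xi\perp\mathcal P_{k-2}^{d\times d}$ with $\xi n=\gamma\underline v-\Pi_{k-1}v$. So this difference vanishes, and then $\nabla\Pi_{k-1}v=0$. It follows that $a$ is positive definite. Since also $\operatorname{div}V_h=Q_h$, problem (2.7) is well posed on every simplicial mesh.

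### 2.3. Matrix formulation and hybridization

We identify $Q_h$ with its dual through the $L^2$ product. The matrix of (2.7) and its (negative) Schur complement are
$$\mathcal A=\begin{bmatrix}A&B^{\mathrm T}\\B&-\lambda^{-1}\end{bmatrix},\qquad S_\lambda=\lambda^{-1}+S_\infty,\qquad S_\infty=BA^{-1}B^{\mathrm T}.$$
The mixed Neumann Laplacian $N$ on $Q_h$ is defined by $(Np,p)=\sup_{\sigma\in V_h}(p,\operatorname{div}\sigma)^2/\|\sigma\|^2$. By duality, for $g\in Q_h$,
$$(S_\infty^{-1}g,g)=\min_{\underline v\in\underline V_h,\ \operatorname{div}v=g}a(\underline v,\underline v),\qquad(N^{-1}g,g)=\min_{\sigma\in V_h,\ \operatorname{div}\sigma=g}\|\sigma\|^2.\tag{2.9}$$

We also need $N$ in hybridized form. Let $\underline Q_h$ consist of pairs $\underline q=(q,\widehat q)$ of polynomials of degree $k$ on all cells and all facets, with no constraint. Define $D\underline q|_K\in RT_k(K)$ by
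$$(D\underline q,\xi)_K=-(q,\operatorname{div}\xi)_K+\langle\widehat q,\xi\cdot n\rangle_{\partial K}\qquad\forall\xi\in RT_k(K).$$
As for $G$, the kernel of $D$ on $K$ consists of the constants. Minimizing $\|D\underline q\|^2$ over $\widehat q$ forces $D\underline q\in V_h$. The minimum is $(Nq,q)$, where $N$ is extended by zero on constants. Thus, for $\rho\ge0$ and $g\in Q_h$,
$$((\rho+N)^{-1}g,g)=\sup_{\underline q\in\underline Q_h}\frac{(g,q)^2}{\|D\underline q\|^2+\rho\|q\|^2}.\tag{2.10}$$

## 3. Block-diagonal Preconditioners

We first precondition $A$ and the form in (2.10). We then reduce $S_\lambda$ to that form.

### 3.1. Preconditioner for the stiffness matrices

We treat both forms at once. Write $b(w,w)=\alpha\|\partial w\|^2+\rho\|w^\circ\|^2$ for $w\in W$, with the following notation.

| | $W$ | $w^\circ$ | $\partial w$ | cell unknown $w_K$ | facet unknown $w_F$ | $(\alpha,\rho)$ |
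|---|---|---|---|---|---|---|
| velocity | $\underline V_h$ | $v$ | $G\underline v$ | $\Pi_{k-1}v$ | $\gamma\underline v$ | $(\mu,\tau)$ |
| pressure | $\underline Q_h$ | $q$ | $D\underline q$ | $q$ | $\widehat q$ | $(1,\rho)$ |

The cell and facet unknowns are coordinates on $W$. Put $\overline w=\Pi_0w^\circ$ and
$$|w|_K^2=\|w_K\|_K^2+\sum_{j=0}^dH_j\|w_{F_j}\|_{F_j}^2.$$
For a cell or facet $e$, let $w^e$ have the unknowns of $w$ on $e$ and zero unknowns elsewhere.

**Lemma 3.1.** *For all $K$ and $w\in W$,*
$$|w|_K\lesssim\|\overline w\|_K+h_K\|\partial w\|_K.\tag{3.1}$$
*Suppose that $K$ is thin and $e$ is a side facet of $K$, or that $K$ is not thin and $e$ is $K$ or one of its facets. Then*
$$\|\partial w^e\|_K\lesssim h_K^{-1}|w|_K,\qquad\|(w^e)^\circ\|_K\lesssim\|w^\circ\|_K.\tag{3.2}$$

*Proof.* We argue componentwise. The functional $\xi\mapsto(\partial w,\xi)_K$ is invariant under the Piola map $\xi_{\rm ref}\mapsto\xi$, and
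$$\|\xi\|_K\lesssim h_K|K|^{-1/2}\|\xi_{\rm ref}\|.$$
On the reference element, the norm of this functional is a norm on the unknowns modulo constants. Hence $|w-\overline w|_K\lesssim h_K\|\partial w\|_K$, which gives (3.1).

If $K$ is not thin, (3.2) is ordinary isotropic scaling. Let $e=F_j$ be a side facet, so that $H_j\simeq h_K$. The inverse trace inequality gives
$$\|\partial w^e\|_K\lesssim H_j^{-1/2}\|w_e\|_e\le H_j^{-1}|w|_K.$$
In the pressure case $(w^e)^\circ=0$. In the velocity case, the Piola map gives
$$\|(w^e)^\circ\|_K^2\lesssim h_K^2H_j^{-1}\|v\cdot n\|_e^2\lesssim\|v\|_K^2.\qquad∎$$

The auxiliary space $W_0$ consists of the continuous piecewise linear functions. In the velocity case they are vector-valued and vanish on $\partial\Omega$. Taking traces embeds $W_0$ in $W$, with $\partial w_0=\nabla w_0$.

**Lemma 3.2.** *For every $w\in W$ there is $w_0\in W_0$ with*
$$\|w_0\|\lesssim\|w^\circ\|,\qquad\|\nabla w_0\|+\|h^{-1}(\overline w-w_0)\|\lesssim\|\partial w\|.$$

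*Proof.* We again argue componentwise. Let $z\in H^1_0(\Omega)^d$ in the pressure case and $z\in H^1(\Omega)^d$ in the velocity case. Testing the definition of $\partial w$ with $I_0z$ gives
$$(\overline w,\operatorname{div}z)=-(\partial w,I_0z).\tag{3.3}$$

*A covering.* The function $\widetilde h(x)=\min_K(h_K+\operatorname{dist}(x,K))$ is 1-Lipschitz. By (M2), $h/\Gamma\le\widetilde h\le h$. Use Vitali's lemma to cover $\overline\Omega$ by balls $B_i=B(x_i,r_i)$, with $x_i\in\overline\Omega$ and $r_i=\eta\widetilde h(x_i)$, such that the balls $\frac15B_i$ are disjoint. Here $\eta=\eta(\Omega)$ is so small that $r_i\le r_0$ and $\widetilde h$ varies by at most a factor two on $C_\Omega B_i$.

Let $U_i$ be the union of the elements meeting $C_\Omega B_i$. These elements satisfy $h_K\simeq r_i$. Hence $|U_i|\lesssim r_i^d$, and each element lies in boundedly many $U_i$. Choose a partition of unity $\varphi_i$ on $\overline\Omega$ with $\varphi_i$ supported in $2B_i$ and $|\nabla\varphi_i|\lesssim r_i^{-1}$.

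*Local constants.* Let $\omega_i$ be the domain in (D1) for $(x_i,r_i)$, and let $\kappa_i$ be the mean of $\overline w$ on $\omega_i$. Solve $\operatorname{div}z=\overline w-\kappa_i$ on $\omega_i$ by (2.3). Then (2.5) and Friedrichs' inequality give $\|I_0z\|\lesssim r_i\|\overline w-\kappa_i\|_{\omega_i}$. Using (3.3), we obtain
$$\|\overline w-\kappa_i\|_{\Omega\cap3B_i}\lesssim r_i\|\partial w\|_{U_i},\qquad r_i^d\kappa_i^2\lesssim\|w^\circ\|_{U_i}^2.\tag{3.4}$$

In the velocity case, if $2B_i$ meets $\partial\Omega$, we take $\kappa_i=0$ instead. Then (3.4) still holds. To see this, solve $\operatorname{div}z=g$ on $3B_i$, where $g=\overline w$ in $\Omega$ and $g$ is the constant on $3B_i\setminus\Omega$ that makes the mean zero. By (D2), $\|g\|_{3B_i}\lesssim\|\overline w\|_{\Omega\cap3B_i}$, and (3.3) applies as before.

*The interpolant.* Set $w_0=J\sum_i\kappa_i\varphi_i\in W_0$. If $2B_i$ and $2B_j$ meet in $\overline\Omega$, then (D2) and (3.4) give
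$$|\kappa_i-\kappa_j|^2\lesssim r_i^{2-d}\|\partial w\|_{U_i\cup U_j}^2.$$
Let $\Lambda_K=\{i:2B_i\cap K\neq\emptyset\}$, a set of bounded size. Since $K$ is connected,
$$o_K^2:=\max_{i,j\in\Lambda_K}|\kappa_i-\kappa_j|^2\lesssim\sum_{i\in\Lambda_K}r_i^{2-d}\|\partial w\|_{U_i}^2.$$
On $K$ we have $|w_0-\kappa_i|\le o_K$ for $i\in\Lambda_K$, and $|\nabla w_0|\lesssim o_K/h_K$ by (2.2). Moreover,
$$\sum_K|K|h_K^{-2}o_K^2\lesssim\sum_i|U_i|r_i^{-d}\|\partial w\|_{U_i}^2\lesssim\|\partial w\|^2.$$
Together with (3.4), these bounds prove the lemma. ∎

Our smoother is a line smoother, as used in practice for boundary-layer meshes [22]. A combination of line smoothers and auxiliary spaces for anisotropic diffusion coefficients appears in [15].

Form the graph whose nodes are the cells and the facets, and join each thin cell to its two broad facets. Its connected components, called *columns*, are paths, cycles or single nodes. Let $W_c\subset W$ be the subspace carried by the column $c$. Let $E_c$ and $E_0$ be the inclusions of $W_c$ and $W_0$ in $W$, and let $A_c$ and $A_0$ be the matrices of $b$ on these spaces.

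Each $A_c$ is positive definite, since $W_c$ contains no nonzero constant. After removing its end facets, or one facet of a cycle, $A_c$ is banded with bounded bandwidth. All column problems can therefore be solved at linear total cost.

**Theorem 3.1** (ASP for the stiffness matrices). *Let $Z_0\simeq A_0^{-1}$ be symmetric, and set*
$$R=\sum_cE_cA_c^{-1}E_c^{\mathrm T}+E_0Z_0E_0^{\mathrm T}.$$
*Then $\mathsf f(R\mathsf f)\simeq\sup_{w\in W}\mathsf f(w)^2/b(w,w)$ for every linear functional $\mathsf f$ on $W$. In the pressure case with $\rho=0$, we use the pseudoinverse of $A_0$ and require $\mathsf f$ to vanish on constants.*

*Proof.* By the additive Schwarz lemma [27], it suffices to prove
$$b(w,w)\simeq\inf\Big\{b(w_0,w_0)+\sum_cb(w_c,w_c):\ w=w_0+\sum_cw_c\Big\}.$$
The unknowns of one element belong to at most $d+2$ columns. This gives "$\lesssim$".

For the converse, take $w_0$ from Lemma 3.2 and put $y=w-w_0$. Then
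$$b(w_0,w_0)+b(y,y)+\alpha\|h^{-1}\overline y\|^2\lesssim b(w,w).$$
Split $y=\sum_cy_c$ according to the unknowns. On a thin element, each nonzero $y_c$ is either a side piece $y^e$, or $y$ minus all side pieces. On any other element, $y_c$ is a sum of pieces $y^e$. Lemma 3.1 therefore gives
$$\sum_cb(y_c,y_c)\lesssim b(y,y)+\alpha\sum_Kh_K^{-2}|y|_K^2\lesssim b(y,y)+\alpha\|h^{-1}\overline y\|^2\lesssim b(w,w).\qquad∎$$

### 3.2. Preconditioner for the Schur complement

By (2.9), we must turn a flux $\sigma\in V_h$ into a velocity with the same divergence and controlled energy. Estimate (2.5) is too weak for this when $h_K\gg\varepsilon$, so we replace it.

Let $\beta(x)$ be the second smallest barycentric coordinate of $x\in K$. It vanishes only on the faces of codimension two, and $\int_K\beta^{-3/2}\lesssim|K|$. Define measures
$$m_K=\beta^{-1/2}dx|_K+\begin{cases}h_K\sum_{j=1}^{d-1}ds|_{F_j},&K\text{ thin},\\0,&\text{otherwise},\end{cases}\qquad m=\sum_Km_K.$$
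Then $m_K(K)\lesssim|K|$.

**Lemma 3.3.** *If $z\in H^1(K)^d$ is continuous on the closed simplex $K$ and $\operatorname{div}z=0$, then $\|Iz\|_K^2\lesssim\int|z|^2\,dm_K$.*

*Proof.* Apply (2.4) to $Iz\in\mathcal P_k(K)^d$. The cell term is at most $\|z\|_K^2$. The term of a side facet is at most $h_K\|z\|_{F_j}^2$. For each remaining $j\in\{1,\dots,d\}$, (2.1) gives $\max_i|\nabla\ell_i|\lesssim H_j^{-1}$.

For such a $j$ we convert the facet moments into volume integrals, as in the $L^p$ theory of the Raviart–Thomas interpolant [4]. Put $\nu=\min_{i\ne j}\ell_i$ and $\chi=\nu/(\nu+\ell_j)$. Then $\chi=1$ on $F_j$ and $\chi=0$ on the other facets. Since $\nu+\ell_j\ge\beta$, we have $|\nabla\chi|\lesssim(H_j\beta)^{-1}$.

Extend $q\in\mathcal P_k(F_j)$ to $K$ by a fixed linear rule in barycentric coordinates. Then $|q|+H_j|\nabla q|\lesssim|F_j|^{-1/2}\|q\|_{F_j}$ on $K$. Because $z$ is divergence-free,
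$$|\langle z\cdot n_j,q\rangle_{F_j}|=\Big|\int_Kz\cdot\nabla(\chi q)\Big|\lesssim\frac{\|q\|_{F_j}}{H_j|F_j|^{1/2}}\int_K\frac{|z|}\beta.$$
The integration by parts is justified by using $\nu/(\nu+\ell_j+s)$ and letting $s\downarrow0$. By Cauchy–Schwarz,
$$H_j\|Iz\cdot n_j\|_{F_j}^2\lesssim\frac1{|K|}\Big(\int_K\frac{|z|}\beta\Big)^2\le\frac1{|K|}\int_K\beta^{-3/2}\int_K|z|^2\beta^{-1/2}\lesssim\int|z|^2\,dm_K.\qquad∎$$

The next lemma is the geometric core of the argument. Although $m$ is singular, it behaves like Lebesgue measure at every scale once the center of the ball is averaged over an element.

**Lemma 3.4** (Packing estimate). *For every $K\in\mathcal T_h$ and every $r>0$,*
$$\int_Km(B(y,r))\,dy\lesssim|K|\,r^d.$$

*Proof.* Fix $y\in K$ and write $B=B(y,r)$.

*Step 1: a crude bound.* Let $K'$ meet $B$, and put $s=\min(1,r/h_{K'})$. For $0\le t\le\frac12$, consider the slice $\Sigma_t=\{x\in K'\cap B:\ell_i(x)=t\}$, where $\ell_i$, $a_i$ and $H_i$ now belong to $K'$. The set
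$$\{x+u(a_i-x):x\in\Sigma_t,\ 0\le u\le s\}$$
lies in $K'\cap2B$ and has volume at least $sH_i|\Sigma_t|/(2d)$. Hence $H_i|\Sigma_t|\lesssim s^{-1}|K'\cap2B|$.

Taking $t=0$ bounds the facet part of $m_{K'}(B)$. For the volume part, use $\beta^{-1/2}\le\sum_i\ell_i^{-1/2}$ and integrate the slice bound against $t^{-1/2}dt$. Where $\ell_i>\frac12$, the weight $\ell_i^{-1/2}$ is bounded. Altogether,
$$m_{K'}(B)\lesssim(1+h_{K'}/r)\,|K'\cap2B|.$$
By (M2), $h_{K'}\le\Gamma(h_K+r)$. Summing over $K'$ gives
$$m(B)\lesssim(1+h_K/r)\,r^d.\tag{3.5}$$
This proves the lemma for $r\ge h_K$. From now on let $r<h_K$, so that $h_{K'}\le2\Gamma h_K$ for all $K'$ meeting $B$.

*Step 2: points away from the rim of $K$.* In the barycentric coordinates of $K$, put
$$\zeta(y)=\min\{\ell_0(y)+\ell_d(y),\ \ell_1(y),\dots,\ell_{d-1}(y)\}.$$
Select the vertices $a_1,\dots,a_{d-1}$ and whichever of $a_0,a_d$ has the larger coordinate at $y$. These $d$ vertices are at mutual distance at least $c_1h_K$, and each has coordinate at least $\zeta(y)/2$.

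Let $X$ be any nonempty set covered by $d-1$ closed balls of radius $c_1h_K/4$. Each of these balls is at distance less than $c_1h_K/4$ from at most one selected vertex. So some selected vertex is at distance at least $c_1h_K/4$ from $X$. Therefore
$$\phi_X:=J\operatorname{dist}(\cdot,X)\qquad\text{satisfies}\qquad\phi_X(y)\ge c_1h_K\zeta(y)/8.$$
By (2.2) and (D3), $\phi_X$ is Lipschitz on $\overline\Omega$ with a constant $C_0\lesssim1$. Put $C_1=16C_0/c_1$ and suppose that $h_K\zeta(y)\ge C_1r$. Then
$$\phi_X(x)\ge c_1h_K\zeta(y)/16>0\qquad\text{for all }x\in B\cap\overline\Omega.\tag{3.6}$$

We apply (3.6) with two choices of $X$. First, suppose that $x\in B$ lies on a side facet of a thin element $K'$, and let $X$ be the vertex set of that facet. Two of its $d$ points are within $\delta h_{K'}\le c_1h_K/4$ of each other, so $X$ is admissible. But $\phi_X(x)=0$, contradicting (3.6). Thus $B$ meets no side facet.

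Second, for $x\in B\cap K'$, let $X$ consist of the $d-1$ vertices of $K'$ with the largest coordinates at $x$. Then
$$\phi_X(x)\le2\beta(x)h_{K'}\le4\Gamma h_K\beta(x).$$
By (3.6), $\beta(x)\gtrsim\zeta(y)$. We conclude that
$$m(B)\lesssim\zeta(y)^{-1/2}r^d\qquad\text{whenever }h_K\zeta(y)\ge C_1r.\tag{3.7}$$

*Step 3: integration.* By affine invariance, $\int_K\zeta^{-1/2}\lesssim|K|$. Likewise, the set where $h_K\zeta<C_1r$ has measure $\lesssim|K|r/h_K$. Use (3.5) on that set and (3.7) on its complement. ∎

**Lemma 3.5.** *Let $\sigma\in V_h$ and $0<\varepsilon\le r_0$. There is a continuous field $v\in H^1_0(\Omega)^d$ with $\operatorname{div}v=\operatorname{div}\sigma$ and*
$$\varepsilon\|\nabla v\|+\|v\|_{L^2(m)}\lesssim\|\sigma\|+\varepsilon\|\operatorname{div}\sigma\|.$$

*Proof.* Put $\psi=|\sigma|+\varepsilon|\operatorname{div}\sigma|$, extended by zero outside $\Omega$. Let $\{x_i\}$ be a maximal $\varepsilon$-separated subset of $\overline\Omega$. Choose a partition of unity $\varphi_i$ on $\overline\Omega$, supported in the balls $B(x_i,2\varepsilon)$, with $|\nabla\varphi_i|\lesssim\varepsilon^{-1}$. Let $\omega_i$ be the domain in (D1) for $(x_i,\varepsilon)$. These domains have bounded overlap.

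The function $g_i=\operatorname{div}(\varphi_i\sigma)$ vanishes outside $\omega_i$ and satisfies $|g_i|\lesssim\psi/\varepsilon$. It has mean zero because $\sigma\cdot n=0$ on $\partial\Omega$. Solve $\operatorname{div}v_i=g_i$ on $\omega_i$ by (2.3), and set $v=\sum_iv_i$. Then $\operatorname{div}v=\operatorname{div}\sigma$ and $\varepsilon\|\nabla v\|\lesssim\|\psi\|$.

With $s_j=2^{1-j}C_\Omega\varepsilon$, the pointwise bound in (2.3) gives
$$|v(x)|\lesssim\frac1\varepsilon\int_{B(x,s_0)}\frac{\psi(y)}{|x-y|^{d-1}}\,dy\lesssim\sum_{j\ge0}2^{-j}s_j^{-d}\int_{B(x,s_j)}\psi.$$
For every $r>0$, Cauchy–Schwarz, Fubini's theorem and Lemma 3.4 yield
$$\int\Big(r^{-d}\int_{B(x,r)}\psi\Big)^2dm(x)\lesssim r^{-d}\int_\Omega\psi(y)^2\,m(B(y,r))\,dy\lesssim\sum_K|K|\,\|\psi\|_{L^\infty(K)}^2.$$
Since $\sigma$ is a polynomial on each element, the last sum is $\lesssim\|\sigma\|^2+\varepsilon^2\|\operatorname{div}\sigma\|^2$. Summing over $j$ by the triangle inequality in $L^2(m)$ finishes the proof. ∎

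**Theorem 3.2** (Equivalent Schur complement). *Under (M1) and (M2), for all $\mu>0$ and $\tau\ge0$,*
$$S_\infty^{-1}\simeq\mu+\tau N^{-1}.\tag{3.8}$$
*Consequently, for all $0<\lambda\le\infty$,*
$$S_\lambda^{-1}\simeq\frac{\mu\lambda}{\mu+\lambda}+\tau\Big(\frac\lambda{\mu+\lambda}\Big)^2\Big(\frac\tau{\mu+\lambda}+N\Big)^{-1}.\tag{3.9}$$

*Proof.* Let $g\in Q_h$. If $\underline v\in\underline V_h$ and $\operatorname{div}v=g$, then (2.8) and (2.9) give
$$a(\underline v,\underline v)\ge\frac\mu d\|g\|^2+\tau(N^{-1}g,g).$$
This proves "$\gtrsim$" in (3.8). For the converse we distinguish two cases.

Suppose that $\tau r_0^2<\mu$. Take $v\in H_0^1(\Omega)^d$ with $\operatorname{div}v=g$ and $\|\nabla v\|\lesssim\|g\|$. By (2.5) and (2.8), we have $\operatorname{div}Iv=g$ and
$$a(\underline Iv,\underline Iv)\lesssim(\mu+\tau)\|g\|^2\lesssim\mu\|g\|^2.$$

Otherwise $\varepsilon=\sqrt{\mu/\tau}\le r_0$. Let $\sigma$ attain the second minimum in (2.9), and take $v$ from Lemma 3.5. Then $Iv=\sigma+I(v-\sigma)$, and $v-\sigma$ is divergence-free on each element. Since $m_K(K)\lesssim|K|$, we have $\int|\sigma|_K|^2\,dm_K\lesssim\|\sigma\|_K^2$. Lemmas 3.3 and 3.5 now give
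$$\|Iv\|\lesssim\|\sigma\|+\|v\|_{L^2(m)}\lesssim\|\sigma\|+\varepsilon\|g\|.$$
Using (2.8) and $\mu=\tau\varepsilon^2$, we obtain
$$a(\underline Iv,\underline Iv)\le\tau\big(\varepsilon^2\|\nabla v\|^2+\|Iv\|^2\big)\lesssim\tau\|\sigma\|^2+\mu\|g\|^2=((\mu+\tau N^{-1})g,g).$$
Since $\operatorname{div}Iv=g$, (3.8) follows from (2.9).

Finally, (3.8) gives $S_\lambda\simeq\lambda^{-1}+(\mu+\tau N^{-1})^{-1}$. The inverse of this operator is exactly the right side of (3.9), as one checks on each eigenvector of $N$. This inversion formula is due to Fu and Kuang [13]. ∎

We can now assemble the preconditioner. Let $R_V$ be the operator of Theorem 3.1 in the velocity case. Let $R_P$ be that operator in the pressure case with $\rho=\tau/(\mu+\lambda)$. Define $R_N$ on $Q_h$ by $(R_Ng,g')=\mathsf f_{g'}(R_P\mathsf f_g)$, where $\mathsf f_g(\underline q)=(g,q)$. Set
$$\mathcal B=\operatorname{diag}\Big[R_V,\ \frac{\mu\lambda}{\mu+\lambda}+\tau\Big(\frac\lambda{\mu+\lambda}\Big)^2R_N\Big].$$

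**Theorem 3.3** (Uniform block-diagonal preconditioner). *Under (M1) and (M2), the eigenvalues of $\mathcal B\mathcal A$ lie in $[-C,-C^{-1}]\cup[C^{-1},C]$, where $C$ depends only on $\theta$, $\Gamma$, $k$ and $\Omega$.*

*If (2.7) has $\mathcal N$ unknowns and $0<\eta<\frac12$, a randomized algorithm solves it to relative error $\eta$ in the norm of $\operatorname{diag}[A,S_\lambda]$, with high probability, in an expected number of $O(\mathcal N\log^3\mathcal N\,\log\eta^{-1})$ arithmetic operations.*

*Proof.* By Theorem 3.1, (2.10) and Theorem 3.2, we have $\mathcal B\simeq\operatorname{diag}[A,S_\lambda]^{-1}$. For this ideal preconditioner, let $\nu\ne1$ be an eigenvalue and let $p$ be the pressure part of its eigenvector. Eliminating the velocity gives
$$\nu^2-s\nu-1=0,\qquad s=\frac{(S_\infty p,p)}{(S_\lambda p,p)}\in[0,1].$$
Thus all its eigenvalues have modulus between $(\sqrt5-1)/2$ and $(\sqrt5+1)/2$. The first assertion follows, and preconditioned MINRES needs $O(\log\eta^{-1})$ iterations.

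Every part of an iteration has linear cost, except for the application of $Z_0$. By (2.1), each scalar component of $A_0$ is spectrally equivalent to the form
$$\sum_K|K|\Big(\alpha\sum_{j=1}^d\frac{|w_0(a_j)-w_0(a_0)|^2}{|t_j|^2}+\rho\sum_{j=0}^d|w_0(a_j)|^2\Big).$$
This is a weighted graph Laplacian with $O(\mathcal N)$ edges, once Dirichlet values and diagonal terms are represented by a ground vertex. The use of such comparisons for finite elements is due to [5].

Kyng and Sachdeva [18] proved the following. For a connected graph Laplacian $L$ of this size, one can compute in expected time $O(\mathcal N\log^3\mathcal N)$ a Cholesky factorization, with $O(\mathcal N\log^3\mathcal N)$ nonzeros, of a matrix that lies between $\frac12L$ and $\frac32L$ with high probability. Triangular solves with this factorization provide $Z_0$. ∎

**Remark 3.1.** In [13] the nonconstant pressure modes are eliminated. After that elimination, the inverse Schur complement is the compression of $S_\lambda^{-1}$ to piecewise constants. So the compression of the second block of $\mathcal B$ preconditions it uniformly.

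## 4. Necessity of the Mesh Conditions

The maximum angle condition is the natural hypothesis for interpolation estimates. We now show that it does not imply (3.8).

Let $\Omega=(0,1)^d$ with $d\in\{2,3\}$. For an even integer $M\ge2$, put $w=M^{-4}$ and $L=M^{-3}$. Take the grid
$$x_1\in\{0,w,1\},\qquad x_2\in\{0,w,2w,\dots,1\},\qquad x_3\in\{0,1\}\ \text{ if }d=3.$$
Split each box into the $d!$ Kuhn simplices, whose vertices follow monotone edge paths through the box. No angle or dihedral angle is obtuse.

For $d=2$, (M1) holds with $\theta=1/\sqrt2$, but the best constant in (M2) grows with $M$. For $d=3$, (M2) holds with $\Gamma=\sqrt3$, but the elements in $\{x_1<w\}$ are needles and violate (M1) as $M\to\infty$. In this section, constants depend only on $k$.

**Theorem 4.1.** *On these meshes, let $\tau=1$, $\mu=L^2$ and $\widetilde S=(\mu+\tau N^{-1})^{-1}$. For every $k\ge1$, the condition number of $\widetilde S^{-1}S_\infty$ is at least $c(k)M^2$.*

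*Proof.* *A small eigenvalue.* Put $q(x_2)=\max(1-x_2/L,0)$. Let $p\in Q_h$ be $q(x_2)\mathbf 1_{\{x_1<w\}}$ minus its mean. Define
$$U=\Omega\cap\{x_1<w,\ x_2<L\},\qquad\Sigma=\Omega\cap\{x_1=w,\ x_2<L\}.$$
For $\underline v\in\underline V_h$, integration by parts gives
$$(p,\operatorname{div}v)=\frac1L\int_Uv_2+\int_\Sigma q\,v_1.$$

Let $\xi$ be the matrix field whose only nonzero entry is $\xi_{21}=(w-x_1)\mathbf 1_U$. Its normal components are continuous in $\Omega$, and $\gamma\underline v=0$ on $\partial\Omega$. Hence (2.6) gives $(G\underline v,\xi)=\int_Uv_2$, and so
$$\Big|\int_Uv_2\Big|\le w(wL)^{1/2}\|G\underline v\|.$$
Each facet in $\Sigma$ belongs to an element whose height over that facet is $1-w$. The inverse trace inequality gives $|\int_\Sigma qv_1|\lesssim L^{1/2}\|v\|$. Therefore
$$(S_\infty p,p)=\sup_{\underline v}\frac{(p,\operatorname{div}v)^2}{a(\underline v,\underline v)}\lesssim\frac{w^3}{L\mu}+\frac L\tau=2M^{-3}.$$

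Next let $s$ be the hat function supported on $[0,2L]$ with $s(L)=1$. The field $\sigma=s(x_2)\mathbf 1_{\{x_1<w\}}e_2$ belongs to $V_h$, and
$$(p,\operatorname{div}\sigma)=\frac w2,\qquad\tau\|\sigma\|^2+\mu\|\operatorname{div}\sigma\|^2=\frac83wL.$$
By duality and (2.9),
$$(\widetilde Sp,p)\ge\frac{(w/2)^2}{8wL/3}=\frac3{32M}.$$
So the smallest eigenvalue of $\widetilde S^{-1}S_\infty$ is $\lesssim M^{-2}$.

*A large eigenvalue.* Take $v=\min(x_2,1-x_2)e_2\in V_h$ and $g=\operatorname{div}v$. Let $\widehat v$ be the tangential trace of $v$ on interior facets and zero on $\partial\Omega$. Then $G\underline v-\nabla v$ comes only from boundary facets, over which all heights are at least $w$. The inverse trace inequality gives $\|G\underline v\|^2\lesssim w^{-1}$. By (2.9),
$$(S_\infty^{-1}g,g)\lesssim1+\mu/w\lesssim1.$$
Every $\sigma\in V_h$ with $\operatorname{div}\sigma=g$ satisfies $\int_\Omega\sigma_2=-(g,x_2)=\frac14$. Hence $(\widetilde S^{-1}g,g)\ge\frac1{16}$, and the largest eigenvalue of $\widetilde S^{-1}S_\infty$ is $\gtrsim1$. ∎

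The mechanism is simple. The long elements make flux through $\Sigma$ expensive, so the mesh creates an artificial wall. The narrow channel behind this wall is much easier to traverse for Darcy flow than for viscous flow, and $N$ sees only the former. Lemma 3.4 rules out this effect under (M1) and (M2).

## 5. Conclusion

We have proved that a block-diagonal preconditioner for a divergence-conforming HDG scheme is uniform in $\mu$, $\tau$, $\lambda$, the mesh size and the element aspect ratios, on unstructured boundary-layer meshes of any Lipschitz polytope. It requires only line solves and scalar piecewise linear problems, and it yields a solver of nearly linear cost. The counterexample shows that the Cahouet–Chabard approximation can fail without the grading condition in two dimensions, and on needle elements in three dimensions.

The constants depend on the polynomial degree and on the domain, and we have not tested the method numerically. We leave open the construction of a uniform preconditioner for all meshes satisfying the maximum angle condition. By Theorem 4.1, its pressure block cannot be spectrally equivalent to the Cahouet–Chabard operator.

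## References

1. G. Acosta, T. Apel, R. G. Durán and A. L. Lombardi, *Error estimates for Raviart–Thomas interpolation of any order on anisotropic tetrahedra*, Math. Comp. 80 (2011), 141–163.
2. G. Acosta and R. G. Durán, *The maximum angle condition for mixed and nonconforming elements: application to the Stokes equations*, SIAM J. Numer. Anal. 37 (1999), 18–36.
3. T. Apel, V. Kempf, A. Linke and C. Merdon, *A nonconforming pressure-robust finite element method for the Stokes equations on anisotropic meshes*, arXiv:2002.12127.
4. D. Boffi, F. Brezzi and M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.
5. E. G. Boman, B. Hendrickson and S. Vavasis, *Solving elliptic finite element systems in near-linear time with support preconditioners*, SIAM J. Numer. Anal. 46 (2008), 3264–3284.
6. J. H. Bramble and J. E. Pasciak, *Iterative techniques for time dependent Stokes problems*, Comput. Math. Appl. 33 (1997), 13–30.
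7. J. Cahouet and J.-P. Chabard, *Some fast 3D finite element solvers for the generalized Stokes problem*, Internat. J. Numer. Methods Fluids 8 (1988), 869–895.
8. B. Cockburn, O. Dubois, J. Gopalakrishnan and S. Tan, *Multigrid for an HDG method*, IMA J. Numer. Anal. 34 (2014), 1386–1425.
9. B. Cockburn, J. Gopalakrishnan and R. Lazarov, *Unified hybridization of discontinuous Galerkin, mixed, and continuous Galerkin methods for second order elliptic problems*, SIAM J. Numer. Anal. 47 (2009), 1319–1365.
10. M. E. Bogovskiĭ, *Solution of the first boundary value problem for an equation of continuity of an incompressible medium*, Dokl. Akad. Nauk SSSR 248 (1979), 1037–1040.
11. G. Fu, *Uniform auxiliary space preconditioning for HDG methods for elliptic operators with a parameter dependent low order term*, SIAM J. Sci. Comput. 43 (2021), A3912–A3937.
12. G. Fu, Y. Jin and W. Qiu, *Parameter-free superconvergent H(div)-conforming HDG methods for the Brinkman equations*, IMA J. Numer. Anal. 39 (2019), 957–982.
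13. G. Fu and W. Kuang, *Uniform block-diagonal preconditioners for divergence-conforming HDG methods for the generalized Stokes equations and the linear elasticity equations*, arXiv:2104.13886.
14. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations: Steady-State Problems*, 2nd ed., Springer, 2011.
15. D. Green, X. Hu, J. Lore, L. Mu and M. L. Stowell, *An efficient high-order numerical solver for diffusion equations with strong anisotropy*, arXiv:2109.05085.
16. E. Henríquez, J. J. Lee and S. Rhebergen, *Robust preconditioning for an HDG discretization of the time-dependent Stokes equations*, arXiv:2604.07202.
17. M. Křížek, *On the maximum angle condition for linear tetrahedral elements*, SIAM J. Numer. Anal. 29 (1992), 513–520.
18. R. Kyng and S. Sachdeva, *Approximate Gaussian elimination for Laplacians: fast, sparse, and simple*, Proc. 57th IEEE FOCS (2016), 573–582.
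19. C. Lehrenfeld and J. Schöberl, *High order exactly divergence-free hybrid discontinuous Galerkin methods for unsteady incompressible flows*, Comput. Methods Appl. Mech. Engrg. 307 (2016), 339–361.
20. K.-A. Mardal, J. Schöberl and R. Winther, *A uniform inf–sup condition with applications to preconditioning*, arXiv:1201.1513.
21. K.-A. Mardal and R. Winther, *Uniform preconditioners for the time dependent Stokes problem*, Numer. Math. 98 (2004), 305–327.
22. D. J. Mavriplis, *Multigrid strategies for viscous flow solvers on anisotropic unstructured meshes*, J. Comput. Phys. 145 (1998), 141–165.
23. K.-A. Mardal and R. Winther, *Preconditioning discretizations of systems of partial differential equations*, Numer. Linear Algebra Appl. 18 (2011), 1–40.
24. M. A. Olshanskii, J. Peters and A. Reusken, *Uniform preconditioners for a parameter dependent saddle point problem with application to generalized Stokes interface equations*, Numer. Math. 105 (2006), 159–191.
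25. S. Rhebergen and G. N. Wells, *Preconditioning of a hybridized discontinuous Galerkin finite element method for the Stokes equations*, J. Sci. Comput. 77 (2018), 1936–1952.
26. E. Sande, T. Koch, M. Kuchta and K.-A. Mardal, *On a robust inf-sup condition for the Stokes problem in slender domains – with application to preconditioning*, arXiv:2510.24590.
27. J. Xu, *The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids*, Computing 56 (1996), 215–235.
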